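\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{asm}{Assumption}
\numberwithin{equation}{section}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\title{Exact simulation of the first-passage event of a subordinator with a general L\'evy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact simulation algorithm for the first-passage time, undershoot and overshoot of a subordinator over a non-increasing boundary. The L\'evy measure need not have a density or a prescribed form near zero, and it may be purely atomic. Every moment of the running time is bounded explicitly in terms of the tail $\bar\nu$ and the normalised truncated second moment $K$ of the L\'evy measure. Let $\theta$ be the critical exponent for the relation $\bar\nu=\Oh(K^\theta)$ at zero. The $p$-th moment of the running time is finite if $\theta<1+1/p$. This threshold is optimal: at $\theta=1+1/p$, every exact algorithm that accesses the L\'evy measure through integrals and quantiles has an infinite $p$-th moment on some input. For perturbations of tempered stable subordinators, the expected cost is bounded in the tempering parameter and sublinear in the height of the boundary.
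\end{abstract}

\section{Introduction}

The time at which a subordinator first passes a boundary, together with its positions just before and at that time, is the random input of Monte Carlo methods for time-fractional equations~\cite{HKT} and for time-changed Markov processes~\cite{BCT}. In these models the L\'evy measure determines the memory kernel. An exact sampler removes the discretisation bias, but it is useful only if its running time has a finite mean.

Gonz\'alez C\'azares, Lin and Mijatovi\'c~\cite[Thm~2.1]{GLM} gave a sampler whose running time has moments of all orders, for L\'evy measures of the form
\begin{equation}\label{eq:class}
\nu(\md x)=\1_{\{0<x\le r_0\}}\vartheta\me^{-qx}x^{-\alpha-1}\md x+\lambda(\md x),
\qquad \Lambda:=\lambda((0,\infty))<\infty,
\end{equation}
where $\alpha\in(0,1)$, $\vartheta>0$, $q\ge0$ and $r_0\in(0,\infty]$. Their method rests on the explicit form of the stable law. We replace~\eqref{eq:class} by a condition that concerns only the amount of small jumps, and we show that the condition cannot be weakened on its natural scale.

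\subsection{Structure of Algorithm~\ref{alg:main}}

Let $Z$ be a driftless subordinator started at $0$, whose L\'evy measure $\nu$ has infinite mass. Let $c:[0,\infty)\to\R$ be non-increasing and right-continuous, with $c_0:=c(0)>0$. We wish to sample
\[
\chi_c:=(\tau_c,Z_{\tau_c-},Z_{\tau_c}),\qquad \tau_c:=\inf\{t>0:Z_t>c(t)\}.
\]
A drift $\mu>0$ is handled by passing to the boundary $c(t)-\mu t$. For $x>0$ define
\[
\bar\nu(x):=\nu([x,\infty)),\qquad
K(x):=\frac1{x^2}\int_{(0,x)}y^2\,\nu(\md y),\qquad
\phi(x):=\int\Big(1\wedge\frac yx\Big)\nu(\md y),
\]
and put $\phi(x):=\infty$ for $x\le0$. The number $tK(x)$ is the variance, in units of $x^2$, of the sum of the jumps smaller than $x$ up to time $t$. When it is large, these jumps blur the position of $Z_t$ on the scale $x$.

Algorithm~\ref{alg:main} is a single rejection loop. Each trial has three steps.
\begin{enumerate}
\item[(I)] It guesses the order of magnitude $S$ of $\tau_c$. An early passage is rare, and the trial provokes it by inserting one size-biased jump.
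\item[(II)] It generates the jumps that are not blurred by time $S$, and subtracts them from the boundary.
\item[(III)] It proposes a crossing point for the sum of the remaining jumps, close to where their mean meets the new boundary. It then accepts or rejects this point.
\end{enumerate}
The difficulty lies in (III), because Fourier inversion of the law of the remaining jumps can be prohibitively expensive. The main new ingredient, Proposition~\ref{prop:dec}, writes this law as a \emph{positive} mixture. Each component consists of finitely many further jumps and a smooth density that is computed from low frequencies only.

\subsection{Complexity of Algorithm~\ref{alg:main}}

Theorem~\ref{thm:main} bounds all moments of the running time $\T$ in terms of the number of jumps generated in step (II). Its consequences are easiest to state using the index
\[
\theta_\nu:=\inf\{\theta\ge1:\ \bar\nu(x)=\Oh(K(x)^\theta)\text{ as }x\to0\}\in[1,\infty].
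\]
For every $p\ge1$,
\begin{equation}\label{eq:threshold}
\theta_\nu<1+1/p\quad\Longrightarrow\quad\E[\T^p]<\infty .
\end{equation}
Thus the mean is finite when $\theta_\nu<2$, and all moments are finite when $\theta_\nu=1$. Every measure in~\eqref{eq:class} has index $1$. By Theorem~\ref{thm:lower}, no exact algorithm achieves~\eqref{eq:threshold} with ``$\le$'' in place of ``$<$''.

On the class~\eqref{eq:class}, the bounds on $\E[\T]$ compare as follows. In each row the other parameters and $\lambda$ are fixed.
\begin{center}
\begin{tabular}{lll}
\toprule
Regime & \cite[Eq.~(1.3)]{GLM} & Corollary~\ref{cor:main}\\
\midrule
$\alpha\to0$ & $\Oh(\alpha^{-3}|\log\alpha|)$ & $\Oh(\alpha^{-1}|\log\alpha|^8)$\\
$\alpha\to1$ & $\Oh((1-\alpha)^{-3})$ & $\Oh(1)$\\
$q\to\infty$ & $\Oh(q)$, or $\Oh(q^{1+\alpha})$ if $\lambda=0$ & $\Oh(1)$\\
$c_0\to\infty$ & $\Oh(c_0)$ & $\Oh(c_0^{2/3}\log^3c_0)$, or $\Oh(1)$ if $\int y^2\nu(\md y)<\infty$\\
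\bottomrule
\end{tabular}
\end{center}
The two columns count operations differently. We count a truncated moment or a quantile of $\nu$ as one operation. In~\cite{GLM}, numerical inversions are charged for, and $\lambda$ is accessed only through a sampler.

\subsection{Comparison with the literature}

Chi~\cite{Chi16} gave an exact sampler for the class~\eqref{eq:class}. Its expected running time was shown in~\cite{GLM,GLMts} to be typically infinite. Tempered stable subordinators are treated in~\cite{GLMts} and, for constant boundaries, in~\cite{DLQ}. For the stable subordinator, Chi~\cite{Chi25} obtained the cost $\Oh(1+|\log(1-\alpha)|)$, which is better than ours as $\alpha\to0$. All these algorithms for the class~\eqref{eq:class} reduce the problem to the stable law.

Several of our tools are classical. Ranking the jumps by size goes back to~\cite{FK}. The condition $K\to\infty$ is the one used by Asmussen and Rosi\'nski~\cite{AR} to approximate small jumps by a Gaussian variable, and Section~\ref{sec:dec} can be read as an exact version of that approximation. The function $K$ also governs Kallenberg's criterion for smooth densities~\cite{Kal}, and $\bar\nu=\Oh(K)$ is Feller's condition of stochastic compactness~\cite{Fel}. Lemma~\ref{lem:local} uses Cram\'er's tilting method~\cite{Pet}. Splitting a law into a minorant and a residual, and deciding acceptance by convergent approximations, are standard devices~\cite{Dev}. Lemma~\ref{lem:exit} is a version of the first-passage formulae in~\cite{CP,Chi16,GLMts}. The Gaussian prior in Appendix~\ref{app:lower} is a standard tool of information-based complexity~\cite{TWW}.

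Our results have three limitations. First, the lower bound concerns the worst L\'evy measure of a given index. Particular processes outside our range, such as the gamma subordinator, may be tractable by other means. Second, we do not claim that the exponent $2/3$ or the logarithmic factors are optimal. Third, the absolute constants are large, and the algorithm has not been implemented.

\subsection{Organization of this paper}

Section~\ref{sec:results} states the algorithms and the results. Section~\ref{sec:dec} constructs the mixture, and Section~\ref{sec:app} discusses the choice of inputs and some examples. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:lower} in Appendix~\ref{app:lower}.

\section{Sampling the first-passage event of a subordinator}\label{sec:results}

Let $J(\rho):=\inf\{x>0:\nu((x,\infty))\le\rho\}$ for $\rho>0$. This function is positive and non-increasing, and it maps Lebesgue measure to $\nu$. We may therefore write $Z_t=\sum_{t_i\le t}J(\rho_i)$, where $(t_i,\rho_i)$ is a unit-rate Poisson process on $(0,\infty)^2$. We call $\rho_i$ the \emph{rank} of the jump. For $r>0$, write $Z=Q^r+R^r$, where the compound Poisson process $Q^r$ collects the jumps of rank at most $r$. The L\'evy measure of $R^r$ is denoted by $\nu^r$, and
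\[
M_k(r):=\int y^k\,\nu^r(\md y)=\int_r^\infty J(\rho)^k\,\md\rho,\qquad k\ge1 .
\]

Put $W(u):=A+\log(1+u)$, where $A$ is a large absolute constant fixed in Section~\ref{sec:dec}. An integer $N\ge1$ is \emph{admissible at time $t$} if
\begin{equation}\label{eq:adm}
tK(x)\ge W(t\bar\nu(x))^8\qquad\text{for every $x>0$ with }t\bar\nu(x)\ge N .
\end{equation}
Admissible integers exist for all $t>0$ as soon as $K(x)/\log^8\bar\nu(x)\to\infty$ as $x\to0$. The algorithm takes as input a function $t\mapsto N(t)$ with admissible values, and a number $T>0$ such that
\begin{equation}\label{eq:T}
T\phi(c(T))\le1\le3T\phi(c(3T)).
\end{equation}
Such a $T$ always exists (see Section~\ref{sec:app}). It satisfies $c(T)>0$ and $T\le1/\phi(c_0)$.

\begin{asm}[Cost model]
Each of the following is one operation on exact real numbers:
\begin{itemize}
\item an arithmetic operation, comparison, elementary function or uniform random variable;
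\item a value of $J$, $M_k$, $\phi$ or $N$;
\item a draw from the law proportional to $y\,\nu^r(\md y)$ or to $(y\wedge\ell)\nu(\md y)$;
\item a value of $c$, or of $\inf\{t\ge s:c(t)\le y+mt\}$ for given $s,m\ge0$ and $y\in\R$.
\end{itemize}
\end{asm}

Algorithm~\ref{alg:main} calls Algorithm~\ref{alg:trial}, which makes one attempt to sample the passage over a boundary $b$ after a time $S$. Given $S$ and $N$, Section~\ref{sec:dec} constructs integers $n_l\ge N$, probabilities $w_l$ and functions $h_{l,t}$, indexed by $l\ge-1$. The absolute constant $A_1$ is fixed in Section~\ref{sec:proof}, and $P(d):=\me^{-\sqrt{d-1}/4}-\me^{-\sqrt d/4}$ for integers $d\ge1$.

\begin{algorithm}[ht]
\caption{Simulation of $\chi_c$}\label{alg:main}
\begin{algorithmic}[1]
\Require $T$ as in~\eqref{eq:T}, $\ell:=c(T)$, and an admissible function $N$
\Loop
\State Draw $i\ge0$ with probability $2^{-i-1}$ and set $S\gets2^{-i}T$
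\If{$i=0$}
\State Run Algorithm~\ref{alg:trial} with $(S,N(S),c)$
\State If it outputs $(t,U,V)$, \Return $(t,U,V)$ with probability $1/2$
\Else
\State Draw $s\sim\mathrm U(0,2S)$ and $j\sim(y\wedge\ell)\nu(\md y)/(\ell\phi(\ell))$
\State Set $b(t)\gets c(t)-j\1_{\{t\ge s\}}$, and replace $b(t)$ by $b(t)\wedge0$ for $t\ge3S$
\State Run Algorithm~\ref{alg:trial} with $(S,N(S),b)$
\If{it outputs $(t,U,V)$ and $\mathcal J$, with $s\le t\le2S$}
\State Set $\Sigma\gets V+(j\wedge\ell)-\sum_{y\in\mathcal J}(y-\ell)^+$\label{ln:sigma}
\State \Return $(t,\,U+j\1_{\{s<t\}},\,V+j)$ with probability $T\phi(\ell)\ell/\Sigma$
\EndIf
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{One attempt at $\chi_b$ on the event $\{\tau_b>S\}$}\label{alg:trial}
\begin{algorithmic}[1]
\Require $S>0$, $N$ admissible at time $S$, and a boundary $b$
\State Draw $l\ge-1$ with probability $w_l$, and set $r\gets n_l/S$ and $m\gets M_1(r)$\label{ln:level}
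\State Generate $Q=Q^r$ forward in time, as far as it is needed, and set $\tilde b\gets b-Q$
\State Set $t_*\gets\inf\{t\ge S:\tilde b(t)\le mt\}$ and $L_*\gets\sqrt{t_*M_2(r)}$
\State Draw $d\ge1$ with probability $P(d)$, draw $\zeta\sim\mathrm U(-d,d)$, and toss a fair coin
\If{heads}\Comment{$R^r$ jumps over $\tilde b$}
\State Set $t\gets t_*+L_*\zeta/m$, and \textbf{fail} if $t\le S$
\State Draw $j\sim z\,\nu^r(\md z)/m$ and $v\sim\mathrm U(0,1)$, and set $y\gets\tilde b(t)$ and $x\gets y-vj$
\Else\Comment{$R^r$ is continuous at the passage time}
\State Set $y\gets mt_*+L_*\zeta$, $x\gets y$ and $j\gets0$
\State Set $t\gets\inf\{t'\ge S:\tilde b(t')\le x\}$, and \textbf{fail} unless $S<t\le(1+d)t_*$\label{ln:cap}
\EndIf
\State \textbf{Fail} unless $d-1\le|y-mt|/L_*<d$\label{ln:cell}
\State \textbf{Fail} with probability $1-\pi$, where $\pi:=2dL_*h_{l,t}(x-mt)/(A_1w_lP(d))$\label{ln:pi}
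\State Output $(t,\,Q_{t-}+x,\,Q_t+x+j)$ and the list $\mathcal J$ of jumps of $Q^{N/S}$ in $[0,t]$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
Let $Z$ be any driftless subordinator of infinite activity, and let $c$ be non-increasing and right-continuous with $c(0)>0$. Suppose that $T$ satisfies~\eqref{eq:T} and that $N(2^{-i}T)$ is admissible at time $2^{-i}T$ for every $i\ge0$. Then Algorithm~\ref{alg:main} terminates almost surely, and its output has the law of $\chi_c$. For every $p\ge1$, its running time satisfies
\begin{equation}\label{eq:main}
\E[\T^p]\le\kappa_p\sum_{i=0}^\infty2^{-i}N(2^{-i}T)^p,
\end{equation}
where $\kappa_p$ depends only on $p$.
\end{thm}

The algorithm does not depend on $p$. In the next result, $N$ is the explicit admissible function found in the proof, and $\|\T\|_p:=\E[\T^p]^{1/p}$.

\begin{cor}\label{cor:main}
Let $p\ge1$.
\begin{enumerate}
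\item[(a)] If $\theta_\nu<1+1/p$, then $\E[\T^p]<\infty$ for every boundary.
\item[(b)] If $\bar\nu\le BK+D$ on $(0,\infty)$, with $B\ge1$ and $D\ge0$, then
\[
\|\T\|_p\le\kappa_p'\big(B\log^8(\me B)+D/\phi(c_0)\big),
\]
where $\kappa_p'$ depends only on $p$. For~\eqref{eq:class}, this holds with $B=2/\alpha$ and $D=\Lambda$.
\item[(c)] Fix $\nu$ with $\bar\nu=\Oh(K)$ at zero, for instance any $\nu$ in~\eqref{eq:class}. Then $\|\T\|_p=\Oh(c_0^{2/3}\log^3c_0)$ as $c_0\to\infty$, uniformly over boundaries. If also $\int y^2\nu(\md y)<\infty$, then $\|\T\|_p$ is bounded over all boundaries.
\end{enumerate}
\end{cor}

For the lower bound we allow more than the cost model does. A \emph{query} returns an integral $\int\varphi\,\md\nu$, or a value of the generalised inverse of $x\mapsto\int_{(0,x]}\varphi\,\md\nu$ or of $x\mapsto\int_{(x,\infty)}\varphi\,\md\nu$. The algorithm chooses the function $\varphi\ge0$ adaptively. It learns about $\nu$ only through queries, and all other measurable computation and randomisation is free. Each operation on $\nu$ in our cost model amounts to a bounded number of queries.

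\begin{thm}\label{thm:lower}
For every $p\ge1$ there is a family $\mathcal F$ of L\'evy measures, all of index $1+1/p$ and with a common admissible function $N$, that has the following property. Suppose that an algorithm samples $\chi_c$ exactly for $c\equiv1$ and every $\nu\in\mathcal F$. Then its number of queries has an infinite $p$-th moment for some $\nu\in\mathcal F$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Call $x$ \emph{bad} at time $t$ if $tK(x)<W(u)^8$, where $u:=t\bar\nu(x)$. An integer is admissible if it exceeds $u$ for every bad $x$. We use the elementary fact that $u\le BW(u)^a+D$, with $B\ge1$ and $a>0$, implies $u\le C_a(B\log^a(\me B)+D)$.

(a) Choose $\theta\in[1,1+1/p)$ such that $\bar\nu\le BK^\theta$ on some interval $(0,x_1]$. A bad $x\le x_1$ satisfies $u\le Bt^{1-\theta}W(u)^{8\theta}$. Any $x>x_1$ satisfies $u\le t\bar\nu(x_1)$. Hence we can take $N(t)=\Oh(t^{1-\theta}\log^{8\theta}(1/t))$ as $t\to0$, and the series in~\eqref{eq:main} converges.

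(b) A bad $x$ satisfies $u\le BW(u)^8+tD$. So we can take $N(t)=\lceil C(B\log^8(\me B)+tD)\rceil$, and the bound follows from $T\le1/\phi(c_0)$. In~\eqref{eq:class}, for $x\le r_0$, the first term of $\nu$ has tail at most $\vartheta\me^{-qx}x^{-\alpha}/\alpha$, while $K(x)\ge\vartheta\me^{-qx}x^{-\alpha}/2$. For $x>r_0$ that tail is zero.

(c) Let $\bar\nu\le BK$ on $(0,x_1]$, put $v_1:=x_1^2K(x_1)$, and let $t\le1/\phi(c_0)$. Bad points $x\le x_1$ have bounded $u$, as in (b). Let $x>x_1$ be bad with $u>1$. Since $\bar\nu(x)\le\phi(x)\le\phi(c_0)(1\vee c_0/x)$, we have $u\le c_0/x$. Moreover, $tv_1/x^2\le tK(x)<W(u)^8$ and $t\ge u/\bar\nu(x_1)$. Together these give $u^{3/2}\le C_\nu c_0W(u)^4$, so $u=\Oh(c_0^{2/3}\log^3c_0)$. Finally, if $v_2:=\int y^2\nu(\md y)<\infty$, then $\bar\nu(x)\le v_2/x^2\le(v_2/v_1)K(x)$ for $x>x_1$, and (b) applies with $D=0$.
\end{proof}

\section{A positive decomposition of the law of the small jumps}\label{sec:dec}

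Fix $S>0$ and an integer $N$ that is admissible at time $S$. For integers $n\ge N$ put
\[
X(n):=R_S^{n/S}-SM_1(n/S),\qquad\sigma(n)^2:=\operatorname{Var}X(n)=SM_2(n/S).
\]
The point $x=J(n/S)$ satisfies $S\bar\nu(x)\ge n$ and $\sigma(n)^2\ge x^2SK(x)$. Thus~\eqref{eq:adm} bounds the jumps that make up $X(n)$:
\begin{equation}\label{eq:small}
J(n/S)\le\sigma(n)W(n)^{-4},\qquad n\ge N .
\end{equation}
This is the only consequence of admissibility that we use. The letter $C$ denotes absolute constants. In Lemma~\ref{lem:local} and Proposition~\ref{prop:dec} they do not depend on $A$, and we fix $A$ so large that the inequalities in those two proofs hold for all $W\ge A$. Let $\gamma$ be the standard normal density.

\begin{lem}\label{lem:local}
Let $W\ge A$, and let $\Pi$ be a measure on $(0,W^{-4}]$ with $\int x^2\,\Pi(\md x)=1$. Put
\[
\Psi(z):=\int(\me^{zx}-1-zx)\,\Pi(\md x),\qquad
g(y):=\frac1{2\pi}\int_{-W^2}^{W^2}\me^{\Psi(\mi\xi)-\mi\xi y}\,\md\xi .
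\]
Then $g$ is real, and
\begin{enumerate}
\item[(a)] $|g(y)/\gamma(y)-1|\le C/W$ for $|y|\le2W$;
\item[(b)] $|g(y)|\le\me^{W^2/2-W|y|}+\me^{-W^4/4}$ for all $y\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $g$ is real by conjugate symmetry. For $|z|\le1$ we have $|\me^z-1-z-z^2/2|\le|z|^3/4$. Hence, for $z=a+\mi\xi$ with $|a|\le2W$ and $|\xi|\le64W^2$,
\begin{equation}\label{eq:taylor}
\Big|\Psi(z)-\frac{z^2}2\Big|\le\frac{|a|^3+|\xi|^3}{W^4}\le\frac8W+\frac{64\xi^2}{W^2},
\qquad\text{so that}\qquad|\me^{\Psi(z)}|\le2\me^{a^2/2-\xi^2/3}.
\end{equation}
Choose $a$ with $ay\ge0$ and $|a|\le2W$, and move the segment of integration to the line $\operatorname{Re}z=a$. The two connecting sides contribute at most $CW\me^{2W^2-W^4/3}\le\me^{-W^4/4}$. By~\eqref{eq:taylor}, the new segment contributes at most $\pi^{-1}\sqrt{3\pi}\,\me^{a^2/2-ay}\le\me^{a^2/2-ay}$. Taking $|a|=W$ gives (b).

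For (a), take $a=y$. The integrand on the new segment is $\me^{-y^2/2-\xi^2/2}\me^{\Psi(z)-z^2/2}$. By~\eqref{eq:taylor}, this segment contributes $\gamma(y)(1+\Oh(1/W))$. The connecting sides are negligible, because $\gamma(y)\ge\gamma(2W)$.
\end{proof}

We now define a sequence of levels. Put $n_0:=N$, $W_l:=W(n_l)$ and $\sigma_l:=\sigma(n_l)$. Let $n_{l+1}$ be the least integer $n>n_l$ with $W(n)/\sigma(n)\ge4W_l/\sigma_l$. It exists because $\sigma(n)\to0$. By~\eqref{eq:small},
\[
\sigma(n+1)^2\ge\sigma(n)^2-J(n/S)^2\ge(1-A^{-8})\sigma(n)^2 .
\]
So $W(n)/\sigma(n)$ at most doubles when $n$ increases by one. Consequently,
\begin{equation}\label{eq:levels}
4\frac{W_l}{\sigma_l}\le\frac{W_{l+1}}{\sigma_{l+1}}\le8\frac{W_l}{\sigma_l},\qquad
\frac{\sigma_l}8\le\sigma_{l+1}\le\sigma_l,\qquad W_l\le W_{l+1}\le8W_l .
\end{equation}

Let $g$ be the function of Lemma~\ref{lem:local} for the variable $X(n_l)/\sigma_l$ and $W=W_l$. Put $g_l(y):=g(y/\sigma_l)/\sigma_l$ and $\gamma_l(y):=\gamma(y/\sigma_l)/\sigma_l$. Fix a cut-off function $\eta:\R\to[0,1]$ that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$ and satisfies $|\eta^{(j)}|\le C^{j+1}(j!)^2$ for all $j$. The usual elementary function built from $\me^{-1/x}$ has these properties. Define
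\[
\eta_l(y):=\eta\Big(\frac y{W_l\sigma_l}\Big),\qquad\Delta_l:=\me^{-W_l^2/16},\qquad u_l:=(1-\Delta_l)\eta_lg_l .
\]
By Lemma~\ref{lem:local}(a), $\gamma_l/2\le g_l\le2\gamma_l$ on the support of $\eta_l$. In particular, $0\le u_l\le2\gamma_l$. Let $Y_l:=X(n_l)-X(n_{l+1})$, which is independent of $X(n_{l+1})$, and write $P_lF(y):=\E[F(y-Y_l)]$. The components of the mixture and their weights are
\[
f_{-1}:=u_0,\quad w_{-1}:=1-\Delta_0,\qquad
f_l:=P_lu_{l+1}-u_l,\quad w_l:=\Delta_l-\Delta_{l+1}\quad(l\ge0).
\]
The weights sum to one. We also put $(n_{-1},W_{-1},\sigma_{-1}):=(n_0,W_0,\sigma_0)$.

\begin{prop}\label{prop:dec}
For all $l\ge-1$ and $y\in\R$,
\begin{equation}\label{eq:fbound}
w_l\ge\me^{-W_l^2/12}\qquad\text{and}\qquad0\le f_l(y)\le Cw_l\,\sigma_l^{-1}\me^{-|y|/\sigma_l}.
\end{equation}
Moreover, writing $\mathcal L$ for the law of a random variable,
\begin{equation}\label{eq:mixture}
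\mathcal L(X(N))=\sum_{l\ge-1}\mathcal L\big(X(N)-X(n_l)\big)*\big(f_l(y)\,\md y\big).
\end{equation}
\end{prop}

\begin{proof}
For $l=-1$, \eqref{eq:fbound} follows from $w_{-1}\ge1/2$ and $0\le u_0\le2\gamma_0$. Let $l\ge0$.

\emph{Step 1: the weights.} Since $n_{l+1}\ge n_l+1$, we have $W_{l+1}^2-W_l^2\ge2W_l/(2+n_l)\ge16\me^{-W_l}$. Hence $w_l\ge\frac12\Delta_l\me^{-W_l}\ge\me^{-W_l^2/12}$.

\emph{Step 2: comparison of consecutive levels.} We claim that
\begin{equation}\label{eq:relative}
P_l(\eta_{l+1}g_{l+1})(y)=g_l(y)(1+\varepsilon(y))\quad\text{with}\quad|\varepsilon(y)|\le C\me^{-W_l^2/8}\le w_l,\qquad|y|\le2W_l\sigma_l .
\end{equation}
Both $P_lg_{l+1}$ and $g_l$ are truncated inverse Fourier transforms of the characteristic function of $X(n_l)$. By~\eqref{eq:levels}, their frequency ranges differ only where $W_l^2\le\sigma_l|\xi|\le64W_l^2$. So~\eqref{eq:taylor} gives
\begin{equation}\label{eq:freq}
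|P_lg_{l+1}-g_l|\le\sigma_l^{-1}\me^{-W_l^4/4}.
\end{equation}

It remains to bound $P_le$, where $e:=(1-\eta_{l+1})g_{l+1}$. The Taylor estimate behind~\eqref{eq:taylor} also gives
\begin{equation}\label{eq:mgf}
\E[\me^{aY_l}]\le2\exp\big(a^2(\sigma_l^2-\sigma_{l+1}^2)/2\big),\qquad|a|\le2W_l/\sigma_l .
\end{equation}
Fix $|y|\le2W_l\sigma_l$. Put $a:=y/\sigma_l^2$, $a':=a\sigma_{l+1}$ and $W':=W_{l+1}$. By~\eqref{eq:levels}, $|a'|\le W'/2$. For $|v|\ge W'$ we therefore have
\[
\frac{W'^2}2-W'|v|+a'v\le\frac{a'^2}2-\frac{(W'-|a'|)^2}2\le\frac{a'^2}2-\frac{W'^2}8 .
\]
The function $e$ vanishes on $[-W'\sigma_{l+1},W'\sigma_{l+1}]$. Lemma~\ref{lem:local}(b) thus yields, for all $z\in\R$,
\[
|e(z)|\le\sigma_{l+1}^{-1}\Big(\exp\big(a^2\sigma_{l+1}^2/2-az-W'^2/8\big)+\me^{-W'^4/4}\Big).
\]
Apply $P_l$, and use~\eqref{eq:mgf} and the identity $a^2\sigma_l^2/2-ay=-y^2/(2\sigma_l^2)$. This gives
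\[
|P_le(y)|\le C\me^{-W_l^2/8}\gamma_l(y)+8\sigma_l^{-1}\me^{-W_l^4/4}.
\]
Since $g_l(y)\ge\gamma_l(y)/2\ge\gamma(2W_l)/(2\sigma_l)$, this bound and~\eqref{eq:freq} prove~\eqref{eq:relative}.

\emph{Step 3: the bounds on $f_l$.} For $|y|\le2W_l\sigma_l$, \eqref{eq:relative} gives
\[
f_l=g_l\big[(1-\Delta_{l+1})(1+\varepsilon)-(1-\Delta_l)\eta_l\big]\ge g_l\,(w_l-|\varepsilon|)\ge0 .
\]
For other $y$ we have $f_l=P_lu_{l+1}\ge0$. If $|y|\le W_l\sigma_l$, then $\eta_l(y)=1$, and the same identity gives $f_l\le2w_lg_l\le4w_l\gamma_l$.

Now let $v:=|y|/\sigma_l>W_l$ and $a:=\operatorname{sign}(y)W_l/\sigma_l$. We have $f_l\le2P_l\gamma_{l+1}$ and $\gamma_{l+1}(z)\le\sigma_{l+1}^{-1}\exp(a^2\sigma_{l+1}^2/2-az)$. By~\eqref{eq:mgf},
\[
f_l(y)\le32\sigma_l^{-1}\me^{W_l^2/2-W_lv}\le32\sigma_l^{-1}\me^{W_l-W_l^2/2}\me^{-v}\le w_l\sigma_l^{-1}\me^{-v}.
\]
This proves~\eqref{eq:fbound}.

\emph{Step 4: summation.} The terms of~\eqref{eq:mixture} with $l<k$ telescope to $\mathcal L(X(N)-X(n_k))*(u_k(y)\,\md y)$. By Lemma~\ref{lem:local}(a), $\int u_k\to1$. Since $u_k\le2\gamma_k$ and $\sigma_k\to0$, the measures $u_k(y)\,\md y$ converge weakly to $\delta_0$. Also $X(n_k)\to0$ in $L^2$. So the partial sums converge weakly to $\mathcal L(X(N))$. They are increasing, and~\eqref{eq:mixture} follows.
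\end{proof}

For $l\ge-1$ and $t\ge S$, put $r:=n_l/S$ and
\[
h_{l,t}(y):=\E\big[f_l\big(y-R^r_{t-S}+(t-S)M_1(r)\big)\big],\qquad L_t:=\sqrt{tM_2(r)}=\sigma_l\sqrt{t/S}.
\]

\begin{prop}\label{prop:h}
\begin{enumerate}
\item[(a)] We have $0\le h_{l,t}(y)\le Cw_lL_t^{-1}\exp(-|y|/(2L_t))$.
\item[(b)] Given $n_l$ and $n_{l+1}$, the number $\sigma_lh_{l,t}(y)$ can be computed with error at most $2^{-k}$. The number of operations is at most a fixed polynomial in $k$, $W_l$, $t/S$ and $|y|/\sigma_l$.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale space so that $\sigma_l=1$. Let $X:=R^r_{t-S}-(t-S)M_1(r)$. Its variance is $L_t^2-1$, and its jumps are at most $1$.

(a) Let $a:=\operatorname{sign}(y)/(2L_t)$, and let $\p^a$ be the law tilted by $\me^{aX}$. We have $\E[\me^{aX}]\le\exp(a^2L_t^2)\le2$ and $|a|\le1/2$. Therefore
\[
\E[\me^{-|y-X|}]\le2\me^{-ay}\,\E^a[\me^{-|y-X|/2}]\le C\me^{-ay}\sup_z\p^a(z\le X\le z+1).
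\]
By Esseen's concentration inequality~\cite[Ch.~1]{Pet}, the supremum is at most $C\int_{-1}^1|\E^a[\me^{\mi\xi X}]|\,\md\xi$. Tilting multiplies the L\'evy measure by a factor of at least $\me^{-1/2}$, and $1-\cos x\ge x^2/3$ for $|x|\le1$. So the integrand is at most $\exp(-(L_t^2-1)\xi^2/6)$, and the integral is at most $C/L_t$. Now apply~\eqref{eq:fbound}.

(b) We use one quadrature rule. Call $F$ \emph{$D$-regular}, where $D\ge1$, if $|F^{(j)}|\le D^{j+1}(j!)^2$ for all $j\ge0$. A product of two $D$-regular functions is $2D^2$-regular. To integrate a $D$-regular function over an interval of length at most $D$, split the interval into pieces of length at most $1/(2Dj)$, and interpolate at $j$ equally spaced nodes on each piece. The interpolation error is at most $D2^{-j}$. Errors in the values at the nodes are amplified by a factor of at most $2^j$. Hence accuracy $2^{-k}$ needs a number of values, bits of accuracy and further operations that is polynomial in $D$ and $k$. We apply this rule three times.

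First, the cumulants of $X$, $X(n_l)$, $X(n_{l+1})$ and $Y_l$ are given by the functions $M_j$, and those of order $j\ge2$ are at most $t/S$. The Taylor series of their characteristic exponents therefore have remainders at most $(t/S)|\xi|^j/j!$. So their characteristic functions can be evaluated at a cost polynomial in $k$, $|\xi|$ and $t/S$. The integrand defining $g_l(y)$ is the characteristic function of $X(n_l)-y$. Since $\E[\me^{|X(n_l)|}]\le C$, it is $C(1+|y|)$-regular. Hence $g_l$, and likewise $g_{l+1}$, can be evaluated at polynomial cost.

Second, $|g_l^{(j)}|\le W_l^{2j+2}$. So $u_l$ and $u_{l+1}$ are $D$-regular and supported in $[-D,D]$, with $D$ polynomial in $W_l$. Their Fourier transforms can thus be evaluated at polynomial cost. Repeated integration by parts bounds these transforms by $D'\exp(-\sqrt{|\xi|/D'})$, with $D'$ polynomial in $W_l$.

Third, the Fourier transform of $h_{l,t}$ is obtained from those of $u_l$ and $u_{l+1}$ by multiplying by characteristic functions and subtracting. It inherits their decay, so the inversion integral for $h_{l,t}(y)$ can be truncated at a frequency polynomial in $k$ and $W_l$. Its integrand is the Fourier transform of $h_{l,t}(\cdot+y)$. By (a), this is $C(L_t+|y|)$-regular, and the rule applies once more.
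\end{proof}

\section{Applications}\label{sec:app}

\subsection{Choosing the inputs}

For a constant boundary, $T=1/\phi(c_0)$ satisfies~\eqref{eq:T}. In general, start from this value and divide by $3$ until the first inequality in~\eqref{eq:T} holds. The second inequality holds throughout, and the search ends because $t\phi(c(t))\to0$ as $t\to0$. It is done once for all samples and is not included in $\T$.

The function $N$ encodes prior knowledge of the small jumps, as $\alpha$ does in~\eqref{eq:class}. The proof of Corollary~\ref{cor:main} gives $N$ explicitly from an inequality between $\bar\nu$ and $K$. For the first term of~\eqref{eq:class}, the operations of the cost model are evaluations and inversions of incomplete gamma functions. For a stable subordinator they are elementary.

\subsection{Kernels without a density}

The solution of a generalised Caputo equation is an expectation involving the passage time over a constant level~\cite{HKT}. Corollary~\ref{cor:main} provides exact samples of this time for kernels far from~\eqref{eq:class}. We give two examples.

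Suppose that $\bar\nu(x/2)\ge(1+\epsilon)\bar\nu(x)$ for all $x>0$. Then $K(x)\ge\frac14\nu([x/2,x))\ge\epsilon\bar\nu(x)/4$. By Corollary~\ref{cor:main}(b), every moment of $\T$ is bounded uniformly over all boundaries. This covers the purely atomic measure $\sum_{j\in\mathbb Z}2^{\alpha j}\delta_{2^{-j}}$.

The measure $\sum_{j\ge1}j^\beta\delta_{2^{-j}}$, with $\beta>0$, has $K(x)\asymp\log^\beta(1/x)$ and $\bar\nu(x)\asymp\log^{\beta+1}(1/x)$ at zero. Its Blumenthal--Getoor index is zero, and $\theta_\nu=1+1/\beta$. The expected running time is finite if $\beta>1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Algorithm~\ref{alg:main} samples from the law of $\chi_c$}

We begin with the passage law of a subordinator whose starting point has a density.

\begin{lem}\label{lem:exit}
Let $R$ be a driftless subordinator with infinite L\'evy measure $\mu$. Let $b:[S,\infty)\to\R$ be non-increasing and right-continuous, and let $f\ge0$ be integrable. For $z<b(S)$, let $\chi^z$ be the first-passage triplet over $b$ of the process $z+R_{t-S}$, $t\ge S$. Put $h_t(x):=\E[f(x-R_{t-S})]$ and $t_x:=\inf\{t\ge S:b(t)\le x\}$. Then, for measurable $F\ge0$,
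\begin{align*}
\int_{-\infty}^{b(S)}f(z)\E[F(\chi^z)]\,\md z
={}&\int_S^\infty\md t\int j\,\mu(\md j)\int_0^1\md v\;h_t(b(t)-vj)\,F\big(t,b(t)-vj,b(t)+(1-v)j\big)\\
&+\int_{\inf b}^{b(S)}h_{t_x}(x)F(t_x,x,x)\,\md x .
\end{align*}
\end{lem}

\begin{proof}
The paths of $R$ are strictly increasing. So a jump from $x$ to $x+j$ at time $t>S$ is the passage if and only if $x\le b(t-)$ and $x+j\ge b(t)$. The compensation formula and the substitution $x=b(t)-vj$ give the first term.

For passage without a jump, fix a path of $R$ such that $t\mapsto R_{t-S}$ does not jump at any discontinuity of $b$. Almost every path has this property. Define $\Theta(x):=x-R_{t_x-S}$ for $x\in(\inf b,b(S))$. Since $t_x$ is non-increasing in $x$ and $R$ is the sum of its jumps, $\Theta$ is the identity plus a non-decreasing pure-jump function. Hence $\Theta$ is injective, and it maps Lebesgue measure to Lebesgue measure on its image.

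The process started at $z=\Theta(x)$ passes $b$ at time $t_x$ and is then at level $x$. It is continuous at that time for all but countably many $x$. Conversely, suppose that the process started at $z$ passes $b$ without a jump, at time $t$ and level $x$. Then $b(t)\le x\le b(t-)$. Thus $t=t_x$ and $z=\Theta(x)$, unless $x$ is $b(S)$, $\inf b$, or one of the countably many levels at which $b$ is constant on an interval. The exceptional $z$ lie in countably many reflected translates of the range of $R$. This range is Lebesgue null because $R$ has no drift.

So passages without a jump contribute $\int f(\Theta(x))F(t_x,x,x)\,\md x$. Taking expectations gives the second term.
\end{proof}

\begin{prop}\label{prop:trial}
There is an absolute constant $A_1$ such that $\pi\le1$ in line~\ref{ln:pi} of Algorithm~\ref{alg:trial}. Let $\mathcal J_b$ be the list of jumps of $Q^{N/S}$ in $[0,\tau_b]$. Then, for measurable $F\ge0$,
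\[
\E[F(\text{output});\,\text{no failure}]=\frac1{2A_1}\E[F(\chi_b,\mathcal J_b);\,\tau_b>S].
\]
\end{prop}

\begin{proof}
\emph{The target.} We have $\{\tau_b>S\}=\{Z_S<b(S)\}$. On this event, $(\chi_b,\mathcal J_b)$ is a function of three independent objects: the path $Q^{N/S}$, the variable $R_S^{N/S}$, and the increments of $R^{N/S}$ after time $S$. Substitute~\eqref{eq:mixture} for the law of the second object.

Consider the $l$-th term, with $r=n_l/S$, $m=M_1(r)$ and $Q=Q^r$. In this term the process at times $t\ge S$ is $Q_t+z+R_t^r-R_S^r$, where $z$ is weighted by $f_l(z-mS)$. Condition on $Q$ and apply Lemma~\ref{lem:exit} to the boundary $\tilde b=b-Q$. The density in that lemma is $h_{l,t}(x-mt)$. A triplet $(t,x,x+j)$ for $\tilde b$ corresponds to the triplet $(t,Q_{t-}+x,Q_t+x+j)$ for $Z$. So the target is a sum over $l$ of expectations over $Q$ of the two measures
\begin{equation}\label{eq:targets}
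m\,h_{l,t}(x-mt)\,\md t\,\frac{j\,\nu^r(\md j)}m\,\md v
\qquad\text{and}\qquad h_{l,t_x}(x-mt_x)\,\md x .
\end{equation}

\emph{The envelope.} Put $y:=\tilde b(t)$ for the first measure and $y:=x$, $t:=t_x$ for the second. In both cases $t>S$ and $\tilde b(t)\le y\le\tilde b(t-)$. By monotonicity and the definition of $t_*$, we have $y\ge mt_*$ if $t<t_*$, and $y\le mt_*$ if $t>t_*$. Hence
\begin{equation}\label{eq:geometry}
|y-mt|=|y-mt_*|+m|t-t_*| .
\end{equation}
Let $d\ge1$ be the unique integer with $d-1\le|y-mt|/L_*<d$.

By~\eqref{eq:small}, $J(r)\le\sigma_l\le L_*$. Therefore $L_*^2=t_*M_2(r)\le mt_*\sigma_l$, and in particular $L_*\le mt_*$. Now~\eqref{eq:geometry} gives $t\le(1+d)t_*$, so $L_t\le L_*\sqrt{1+d}$.

We also have $L_*\le2dL_t$. This is clear if $t\ge t_*/2$. Otherwise, $dL_*>mt_*/2\ge L_*^2/(2\sigma_l)$, and so $L_*<2d\sigma_l\le2dL_t$.

Finally, $|x-y|\le J(r)\le L_*$ gives $|x-mt|\ge(d-2)L_*$. Proposition~\ref{prop:h}(a) now yields
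\[
L_*h_{l,t}(x-mt)\le Cw_l\,d\,\me^{-\sqrt d/2}.
\]
Since $P(d)\ge\me^{-\sqrt d/4}/(8\sqrt d)$, we obtain $\pi\le Cd^{5/2}\me^{-\sqrt d/4}/A_1$. This is at most $1$ for a large enough absolute constant $A_1$.

\emph{The proposal.} By~\eqref{eq:geometry}, every point belonging to the integer $d$ lies in the range proposed for that $d$, and it passes the tests in lines~\ref{ln:cap} and~\ref{ln:cell}. Line~\ref{ln:cell} ensures that no point is counted for two values of $d$. Given $d$, the proposal density of $t$ after heads is $m/(2dL_*)$, and that of $x$ after tails is $1/(2dL_*)$. Multiply these densities by the probability $\frac12w_lP(d)$ of the preceding choices, and by $\pi$. The result is the two measures in~\eqref{eq:targets}, divided by $2A_1$.
\end{proof}

We now show that one trial of Algorithm~\ref{alg:main} satisfies
\begin{equation}\label{eq:onetrial}
\E[F(\text{output});\,\text{the trial returns}]=\frac1{8A_1}\E[F(\chi_c)] .
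\end{equation}
By Proposition~\ref{prop:trial}, the choice $i=0$ contributes $\E[F(\chi_c);\tau_c>T]/(8A_1)$.

Let $i\ge1$ and $S=2^{-i}T$. Define $\Sigma:=\sum_{s\le\tau_c}((Z_s-Z_{s-})\wedge\ell)$. On the event $\{\tau_c\le2S\}$ we have $Z_{\tau_c}\ge c(\tau_c)\ge c(T)=\ell$, and hence $\Sigma\ge\ell$. Write $1=\Sigma/\Sigma$ and apply the Mecke formula~\cite[Thm~4.1]{LP} to the sum in the numerator. This gives
\begin{equation}\label{eq:mecke}
\E[F(\chi_c);\,S<\tau_c\le2S]=2S\phi(\ell)\,\E\Big[F(\chi')\frac\ell{\Sigma'};\ s\le\tau',\ S<\tau'\le2S\Big].
\end{equation}
Here $(s,j)$ is drawn as in Algorithm~\ref{alg:main}, independently of $Z$. The primes refer to the passage over $c$ of the process $Z+j\1_{[s,\infty)}$.

Before time $3S$, that passage is the passage of $Z$ over the boundary $b$ in Algorithm~\ref{alg:main}. Every jump of $Z$ larger than $\ell$ has rank at most $\phi(\ell)\le1/T\le N(S)/S$, so it appears in $\mathcal J$. Thus line~\ref{ln:sigma} computes $\Sigma'$, and the acceptance probability $T\phi(\ell)\ell/\Sigma'$ is at most $1$. By Proposition~\ref{prop:trial} and~\eqref{eq:mecke}, the choice $i$ contributes
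\[
\frac{2^{-i-1}}{2A_1}\cdot\frac T{2S}\,\E[F(\chi_c);\,S<\tau_c\le2S]=\frac1{8A_1}\E[F(\chi_c);\,S<\tau_c\le2S].
\]
Since $0<\tau_c<\infty$, summing over $i$ proves~\eqref{eq:onetrial}. The trials are independent and identically distributed. So their number is geometric with mean $8A_1$, and the output has the law of $\chi_c$.

\subsection{Computational complexity of Algorithm~\ref{alg:main}}

\begin{lem}\label{lem:cost}
If $3S\phi(b(3S))\ge1$, then the running time of Algorithm~\ref{alg:trial}, for a boundary $b$ supplied by Algorithm~\ref{alg:main}, has $p$-th moment at most $C_pN^p$ for every $p\ge1$.
\end{lem}

\begin{proof}
Condition on $l$. We bound four quantities.

\emph{The time $t_*$.} The subordinator $Q_t+mt$ has Laplace exponent at least that of $Z$. At the point $1/x$, the latter is at least $(1-1/\me)\phi(x)$. If $x:=b(3S)>0$, Markov's inequality gives, for $t\ge3S$,
\[
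\p(t_*>t)\le\p(Q_t+mt\le x)\le\exp\big(1-(1-1/\me)t\phi(x)\big)\le\me^{1-t/(5S)} .
\]
If $b(3S)\le0$, then $t_*\le3S$. Since $\p(d>k)=\me^{-\sqrt k/4}$, all moments of $H:=(1+d)t_*/S$ are bounded by absolute constants.

\emph{The path $Q$.} It is needed only up to time $HS$. Its numbers of jumps in the intervals $(kS,(k+1)S]$ are Poisson with mean $n_l$. By the Minkowski and Cauchy--Schwarz inequalities, the total number of jumps has $L^p$ norm at most
\[
C_p\,n_l\sum_{k\ge0}\p(H>k)^{1/(2p)}\le C_pn_l .
\]
Between jumps of $Q$ and the two modifications of $c$ in Algorithm~\ref{alg:main}, the boundary $\tilde b$ is a translate of $c$, or of $c$ capped at a constant. So finding $t_*$, $t$ and $\tilde b(t)$ takes a bounded number of operations per jump. The same holds for computing $\Sigma$.

\emph{The decision in line~\ref{ln:pi}.} Draw a uniform variable. For $k=1,2,\dots$, compute $\pi$ with error at most $2^{-k}$, and stop once its comparison with the uniform variable is decided. Conditionally on everything else, more than $k$ rounds are needed with probability at most $2^{2-k}$. By the lower bounds on $w_l$ and $P(d)$, round $k$ needs $\sigma_lh_{l,t}(x-mt)$ to $k+\Oh(W_l^2+H)$ bits. Also $t/S\le H$ and $|x-mt|/\sigma_l\le H$. By Proposition~\ref{prop:h}(b), the cost of the decision has $L^p$ norm at most $C_pW_l^C\le C_p'n_l$.

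\emph{The choice of $l$ in line~\ref{ln:level}.} Draw a uniform variable and compare it with $\Delta_0,\Delta_1,\dots$ in turn. The outcome $l=-1$ takes $\Oh(1)$ operations and does not need $n_1$. For $l\ge0$, finding $n_1,\dots,n_{l+1}$ by linear search takes $\Oh(n_{l+1})$ operations. By~\eqref{eq:levels}, $n_{l+1}\le\me^{8W_l}$.

We now average over $l$. The $n_l$ with $l\ge0$ are distinct and $w_l\le\Delta_l$. So the $p$-th moment of the running time is at most
\[
C_pN^p+C_p\sum_{l\ge0}w_l\me^{8pW_l}\le C_pN^p+C_p\sum_{n\ge1}\exp\big(8pW(n)-W(n)^2/16\big).
\]
The last series converges, because $W(n)\ge\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exactness was proved above. Lemma~\ref{lem:cost} applies to every call of Algorithm~\ref{alg:trial}. For $i=0$ this follows from~\eqref{eq:T}, and for $i\ge1$ from $b(3S)\le0$. Hence the cost $\T_k$ of the $k$-th trial is almost surely finite, and
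\[
\E[\T_k^p]\le C_p\sum_{i\ge0}2^{-i}N(2^{-i}T)^p .
\]
Let $M$ be the number of trials. The event $\{M\ge k\}$ is independent of $\T_k$. By Minkowski's inequality,
\[
\|\T\|_p\le\|\T_1\|_p\sum_{k\ge1}\big(1-1/(8A_1)\big)^{(k-1)/p},
\]
which proves~\eqref{eq:main}.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

When the passage is early, many binary digits of the undershoot carry information about distinct atoms of $\nu$. We show that an algorithm that makes few queries cannot reproduce this correlation. Here $C$, $c_1$, $c_2$ and $c_3$ are positive constants that may depend on $p$.

\emph{The family.} For $j\ge1$ put $\omega_j:=j^p/\log^{4p+2}(j+1)$ and $\epsilon_j:=1/(8\sqrt{\log(j+1)})$. Let $\mathcal F$ consist of the measures
\[
\nu_G:=\delta_2+\sum_{j\ge1}a_j\delta_{2^{-j}},\qquad a_j:=\omega_j(1+\epsilon_jG_j),\qquad|\epsilon_jG_j|\le\tfrac12 .
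\]
For $x\in(2^{-j-1},2^{-j}]$ we have $K(x)\asymp\omega_j$ and $\bar\nu(x)\asymp j\omega_j$, uniformly in $G$. So every $\nu_G$ has index $1+1/p$, and there is a common admissible function $N$.

Take the $G_j$ to be independent standard normal variables, conditioned on the constraints $|\epsilon_jG_j|\le1/2$. These constraints hold jointly with probability at least $1-2\sum_j(j+1)^{-8}>1/2$. After conditioning, the $G_j$ are still independent and symmetric, with variances between a positive constant and $1$.

Let $\mathcal Q$ be the number of queries of an exact algorithm, and suppose that $\E[\mathcal Q^p\mid G]<\infty$ for every $G$. Then there are $M<\infty$ and an event $\mathcal S\in\sigma(G)$ of positive probability on which $\E[\mathcal Q^p\mid G]\le M$.

For large $n$, put $I:=\{n+1,\dots,2n\}$ and $t:=c_1/\omega_n$, where $c_1$ is small. Let $(\tau,U,V)$ be the output of the algorithm, and define
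\[
D_j(z):=(-1)^{\lfloor2^jz\rfloor},\qquad H:=\sum_{j\in I}G_jD_j(U),\qquad\mathcal B:=\{t\le\tau\le2t,\ V-U=2\}.
\]
Note that $|H|\le Cn\sqrt{\log n}$.

\emph{Exactness forces a large correlation.} Let $Y_s=\sum_jN_j2^{-j}$ be the sum of the jumps smaller than $1$ up to time $s$. Given $G$, the $N_j$ are independent Poisson variables with means $sa_j$. By exactness,
\begin{equation}\label{eq:lawB}
\p(\tau\in\md s,\,U\in\md y,\,V-U=2\mid G)=\me^{-s}\,\md s\,\1_{\{y\le1\}}\,\p(Y_s\in\md y\mid G).
\end{equation}
In particular, $\p(\mathcal B)\le t$.

Fix $s\in[t,2t]$ and $j\in I$. Modulo $2$, the integer $\lfloor2^jY_s\rfloor$ equals $N_j$ plus the integer part of $\sum_{i>j}N_i2^{j-i}$. Given $G$, the last sum has mean at most $Cs\omega_n$, which is at most $1/4$ if $c_1$ is small. Hence
\[
\E[D_j(Y_s)\mid G]=\kappa_j\me^{-2sa_j},
\]
where $\kappa_j\in[1/2,1]$ depends only on $s$ and $(G_i)_{i>j}$. Put $\xi_j:=G_j\me^{-2sa_j}$. By symmetry, and since $s\omega_j\asymp1$,
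\[
\E[\xi_j]=-\me^{-2s\omega_j}\E[G_j\sinh(2s\omega_j\epsilon_jG_j)]\le-c_2/\sqrt{\log n}.
\]
The variables $\kappa_j(\xi_j-\E[\xi_j])$ are orthogonal, and their second moments are at most $1$. So
\[
\E\Big[\sum_{j\in I}G_jD_j(Y_s);\,\mathcal S\Big]\le-\frac{c_2\,\p(\mathcal S)\,n}{2\sqrt{\log n}}+\sqrt n .
\]
Moreover, $\p(Y_s>1\mid G)\le Ct$, and $t\log n\to0$. Integrating over $s$ in~\eqref{eq:lawB} gives, for large $n$,
\begin{equation}\label{eq:signal}
\big|\E[H;\,\mathcal B\cap\mathcal S]\big|\ge c_3\,\p(\mathcal S)\,t\,n/\sqrt{\log n}.
\end{equation}

\emph{Few queries give a small correlation.} Let $m:=\lfloor n/\log^4n\rfloor$. By Markov's inequality,
\[
\p(\{\mathcal Q>m\}\cap\mathcal S)\le Mm^{-p}\le CMt/\log^2n .
\]
So the event $\{\mathcal Q>m\}$ contributes $\Oh(tn/\log^{3/2}n)$ to the left side of~\eqref{eq:signal}.

To treat $\{\mathcal Q\le m\}$, condition on $(G_j)_{j\notin I}$ and on the internal randomness of the algorithm. An integral query is then an affine function of $G_I:=(G_j)_{j\in I}$. An inverse query can be answered by a binary search over the atoms in $I$, using $\Oh(\log n)$ integral queries. Thus, on $\{\mathcal Q\le m\}$, the output is determined by $m':=\lceil Cn/\log^3n\rceil$ adaptively chosen linear functionals of $G_I$. We may take them to be orthonormal.

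The law of $G_I$ is at most twice the standard Gaussian law on $\R^n$. Extend the query procedure arbitrarily to all of $\R^n$, and work under the Gaussian law. The $m'$ answers are then independent standard normal variables. Given the answers, the component of $G_I$ orthogonal to the queried directions is standard Gaussian. The vector $(D_j(U))_{j\in I}$ has norm $\sqrt n$ and is a function of the answers. Therefore
\[
|H|\le\sqrt n\,(\Gamma+|\Gamma'|),
\]
where $\Gamma^2$ is chi-squared with $m'$ degrees of freedom and $\Gamma'$ is centred normal with conditional variance at most $1$. Consequently,
\[
\p\big(|H|>3\sqrt{nm'},\ \mathcal Q\le m\big)\le C\me^{-m'/C}.
\]
So $\{\mathcal Q\le m\}$ contributes at most $3t\sqrt{nm'}+Cn\sqrt{\log n}\,\me^{-m'/C}=\Oh(tn/\log^{3/2}n)$.

The two contributions together contradict~\eqref{eq:signal} as $n\to\infty$. \qed

\end{document}
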